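\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cay}{Cay}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\title{On the number of tiles in an arbitrary set}
\author{Claude}
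\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed $d$, any $N$ points of $\ZZ^d$ contain at most $3^{N/3+o(N)}$ translational tiles. This is tight, and answers a question that Benjamini, Kozma and Tzalik asked for $d=1$. We also determine the maximum number of tiles of each size $k$ up to a factor $e^{o(k)}$, and show that $k$ independent samples from any distribution on $\ZZ^d$ form a tile with probability at most $e^{-k+o(k)}$. We then count the tiles of size $k$ asymptotically, both in a large box and, at every density, in a finite abelian group of bounded rank. All but a proportion $2^{-k/2+o(k)}$ of them are lattice tiles, and this exponent is sharp. A similar result holds for spectral sets. The proofs rest on a container theorem for tiles that needs no assumption on density or periodicity.
\end{abstract}

\section{Introduction}

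This paper asks how many subsets of a given set tile by translations, and what most of these subsets look like.

\begin{defn}
Let $G$ be an abelian group. A finite set $A\subseteq G$ is a \emph{tile} if it has a \emph{complement}, that is, a set $Z\subseteq G$ such that each element of $G$ equals $a+z$ for exactly one pair $(a,z)\in A\times Z$. It is a \emph{lattice tile} if some subgroup is a complement. A complement is \emph{periodic} if it is a union of cosets of a subgroup of finite index. The group $G$ has \emph{rank at most $d$} if it is generated by $d$ elements.
\end{defn}

Individual tiles can be very complicated. In $\ZZ$ they are described by cyclotomic conditions. This was shown by Newman~\cite{New} for prime-power sizes and by Coven and Meyerowitz~\cite{CM} for sizes with two prime factors, and a proof for all sizes was recently announced~\cite{Pra}. In $\ZZ^2$ every tile has a periodic complement, by a theorem of Bhattacharya~\cite{Bha}. Beyond the plane there is little hope of a classification. Greenfeld and Tao~\cite{GT24} found a high-dimensional tile with no periodic complement. Recent preprints give such a tile in $\ZZ^3$~\cite{OAI}, and show that tiling space by translates of one polycube is undecidable~\cite{DL}. Fuglede's conjecture~\cite{Fug}, which would characterise tiles by Fourier analysis, fails in both directions in a finite group of rank two~\cite{Zha}.

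Benjamini, Kozma and Tzalik~\cite{BKT} proposed counting tiles instead of classifying them.

\begin{defn}
For a finite set $M\subseteq G$, let $T(M)$ be the number of tiles of $G$ contained in $M$, and let $T_k(M)$ be the number of those that have size $k$.
\end{defn}

\noindent They showed that $T([n]^d)=3^{n^d/3+o(n^d)}$. Ghosal, Lim and Tzalik~\cite{GLT} improved the upper bound to $n^{O_d(1)}3^{n^d/3}$, and proved that almost all tiles in $[n]$ are lattice tiles. Both papers discard the sparse tiles and then use the geometry of the box. Only boundedly many translates of a dense tile can meet the box, so their possible positions can be listed. This approach is unavailable for a scattered set, or for tiles of a prescribed small size. Benjamini, Kozma and Tzalik asked whether \emph{every} set of $N$ integers contains at most $(3^{1/3}+o(1))^N$ tiles, and the problem of general domains is raised again at the end of~\cite{GLT}.

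Our first theorem answers the question in every dimension, and for each size of tile separately. Let $F(N,k)$ be the largest product of $k$ nonnegative integers with sum at most $N$. It is attained when the integers are as equal as possible. Throughout the paper, $c=1/(50d)$.

\begin{theorem}\label{thm:main}
Let $G$ have rank at most $d$, and let $M\subseteq G$ be any set of $N$ points. Then
\[
 T(M)\le 3^{N/3}\exp\bigl(O_d(N^{1-c})\bigr).
\]
More precisely, $T_k(M)\le F(N,k)\exp\bigl(O_d(k^{1-c})\bigr)$ for all $1\le k\le N$.
\end{theorem}

\noindent Both bounds are tight up to the error factor. Indeed, $x\mapsto x_1+nx_2+\dots+n^{d-1}x_d$ maps $[n]^d$ bijectively onto an interval. Its kernel modulo $k$ is a lattice whose $k$ cosets split the box as evenly as possible. Hence
\begin{equation}\label{eq:box-lower}
 [n]^d\text{ contains at least }F(n^d,k)\text{ lattice tiles of size }k.
\end{equation}
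Some bound on the rank is necessary, because every nonempty subset of $\{0,e_1,\dots,e_d\}$ tiles $\ZZ^d$. We also show that nearly extremal sets have algebraic structure.

\begin{theorem}\label{thm:stability}
In the setting of Theorem~\ref{thm:main}, suppose that $d$ is fixed, $N\to\infty$ and $T(M)\ge3^{N/3-o(N)}$. Then there is a subgroup $\Lambda$ such that all but $o(N)$ points of $M$ lie in cosets of $\Lambda$ that meet $M$ in exactly three points.
\end{theorem}

The next result says that no way of sampling points independently does much better than hoping for a complete set of residues, which succeeds with probability $k!/k^k=e^{-k+o(k)}$.

\begin{theorem}\label{thm:samples}
Let $\pi$ be any probability measure on a group of rank at most $d$. The probability that $k$ independent samples from $\pi$ are distinct and form a tile is at most
\[
 \frac{k!}{k^k}\exp\bigl(O_d(k^{1-c})\bigr).
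\]
\end{theorem}

For uniform distributions we obtain asymptotic formulas and identify the typical tile. Write $s_k(G)$ for the number of subgroups of index $k$ in $G$.

\begin{theorem}\label{thm:box}
Fix $d\ge1$ and let $k\to\infty$. The following hold for the tiles of size $k$ in $[n]^d$.
\begin{enumerate}
\item If $n\ge2k$, all but a proportion $e^{-\Omega_d(k)}$ of them are lattice tiles.
\item If $n\ge k^2$, then
\[
 T_k([n]^d)=\bigl(1+O_d(1/k)\bigr)\,s_k(\ZZ^d)\,(n^d/k)^k .
\]
The proportion of non-lattice tiles is at most $k^{O_d(1)}2^{-k/2}$, and the proportion with no periodic complement is at most $e^{-k+o(k)}$.
\item If $n\ge k^2$ and $k$ is even, the proportion of non-lattice tiles is at least $k^{-O_d(1)}2^{-k/2}$. Almost all of these have a complement $\Lambda\cup(v+\Lambda)$, where $\Lambda$ is a lattice and $v$ has order four modulo $\Lambda$.
\end{enumerate}
\end{theorem}

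\noindent For $d=1$ and $n\to\infty$ with $k$ fixed, Xu, Hu, Wang, Wang and Zhu~\cite{X1,X2} recently computed the exact probability that a random $k$-set tiles, and found the asymptotic proportion of non-lattice tiles as $k$ grows. Their results are more precise than Theorem~\ref{thm:box} in that case. They rely on the Coven--Meyerowitz characterisation, which has no counterpart in higher dimensions and which we do not use.

In finite groups, the conclusion holds at every density.

\begin{theorem}\label{thm:finite}
Let $G$ be a finite abelian group of rank at most $d$, and let $k\ge2$ divide $|G|$. Then
\[
 T_k(G)=\bigl(1+O_d(k^{O_d(1)}2^{-k/2})\bigr)\,s_k(G)\,(|G|/k)^k,
\]
and all but a proportion $O_d(k^{O_d(1)}2^{-k/2})$ of the tiles of size $k$ are lattice tiles.
\end{theorem}

A subset $A$ of a finite abelian group is \emph{spectral} if some $|A|$ characters are pairwise orthogonal on $A$. Fuglede's conjecture predicted that the spectral sets are exactly the tiles.

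\begin{theorem}\label{thm:spectral}
Fix $d,K\ge1$ and let $k\to\infty$. Let $G$ be a finite abelian group of rank at most $d$ with $|G|\le k^K$. Then at most $(2/e+o(1))^k(|G|/k)^k$ spectral sets of size $k$ in $G$ are not lattice tiles.
\end{theorem}

\noindent Lattice tiles are spectral. So when $k$ divides $|G|\le k^K$, each direction of Fuglede's conjecture holds for all but an exponentially small proportion of the sets of size $k$ to which it applies.

Our starting point is an observation of Ghosal, Lim and Tzalik~\cite{GLT}. Once the relevant translations are fixed, a tile is a maximal independent set in a truncated Cayley graph, and the Moon--Moser bound~\cite{MM} applies. Our main technical result, Theorem~\ref{thm:container}, removes the need to fix the translations. For any $N$-point set $M$, it gives $\exp(O(k^{1-c}\log^3N))$ truncated Cayley graphs such that each tile of size $k$ in $M$ is a maximal independent set in one of them. We call it a container theorem by analogy with~\cite{BMS,ST}, although the proof is different.

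To build these graphs, we average a tiling over translations and dilations. This turns its autocorrelation into a mixture of simple functions indexed by subgroups. Spectral measures of tilings were used by Bhattacharya~\cite{Bha}, and averaging over dilations was developed for finite groups in~\cite{KMMS,KLMS}. The key new fact is that, in bounded rank, a typical subgroup in the mixture separates almost all pairs of points of the tile, with a power saving. A short random sample from the mixture therefore approximates it well, as in Maurey's empirical method~\cite{Pis}. This sample and a small sample from the tile determine the graph.

\paragraph{Organisation.} Section~\ref{sec:cert} attaches a random subgroup to each tile and each spectral set, and Section~\ref{sec:container} proves the container theorem. Theorems~\ref{thm:main}--\ref{thm:samples} are deduced in Section~\ref{sec:upper}. Theorems~\ref{thm:box}--\ref{thm:spectral} are proved in Section~\ref{sec:typical}, apart from Theorem~\ref{thm:box}(iii), which is proved in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists some open problems.

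\section{From tilings to random subgroups}\label{sec:cert}

From now on $G$ has rank at most $d$. It has countably many subgroups, and they all have rank at most $d$. Let $q\ge2$ be a squarefree integer with $\omega$ prime factors. We write $\mu$ and $\varphi$ for the M\"obius and Euler functions.

\begin{defn}
For $X\subseteq G$, let $\gen X_q$ be the subgroup of elements whose order modulo $\gen X$ is finite and coprime to $q$. A subgroup $H$ is \emph{$q$-closed} if $H=\gen H_q$.
\end{defn}

Thus $\gen X_q$ is the smallest $q$-closed subgroup containing $X$, and $\gen X_q=\bigcap_{p\mid q}\gen X_p$, where $p$ runs over primes. The rank enters the container theorem only through the following lemma.

\begin{lemma}\label{lem:basis}
Every $X\subseteq G$ has a subset $X'$ with $|X'|\le d\omega$ and $\gen{X'}_q=\gen X_q$. Consequently, if $W\subseteq G$ is finite and $0\in W$, the $q$-closed subgroups have at most $|W|^{d\omega}$ distinct intersections with $W$.
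\end{lemma}
\begin{proof}
Put $Y=\gen X$. For each prime $p\mid q$, choose at most $d$ elements of $X$ spanning the vector space $Y/pY$. Let $X'$ consist of all the chosen elements. The group $Y/\gen{X'}$ is finitely generated and $p$-divisible for each $p\mid q$, so it is finite of order coprime to $q$. This proves the first assertion. For the second, apply the first to $X=H\cap W$, and note that $H\cap W=\gen{H\cap W}_q\cap W$ when $H$ is $q$-closed.
\end{proof}

\begin{defn}
A subgroup $H$ is \emph{admissible} if it is $q$-closed and the torsion subgroup of $G/H$ is cyclic. In that case we define
\[
 f_H(v)=\begin{cases}\mu(o)/\varphi(o)&\text{if $v$ has finite order $o$ in $G/H$},\\0&\text{otherwise.}\end{cases}
\]
\end{defn}

By Ramanujan's sum, $f_H$ comes from averaging the faithful characters of the torsion subgroup of $G/H$ and extending by zero. In particular, it is positive definite. It is also even, satisfies $|f_H|\le1$, equals $1$ on $H$, is at most $1/2$ outside $H$, and vanishes at $v$ unless $qv\in H$.

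\begin{defn}
Let $A\subseteq G$ have size $k\ge2$. A \emph{$q$-certificate} for $A$ is a random admissible subgroup $H$ such that
\begin{enumerate}
\item the function $\gamma(v)=\EE f_H(v)$ is nonnegative, and
\item $\PP(H=G)=1/k$, and whenever $H\ne G$ we have $\sum_{a\in A}f_H(x-a)=0$ for all $x\in G$.
\end{enumerate}
\end{defn}

It follows at once that
\begin{equation}\label{eq:gamma}
 \gamma(0)=1,\qquad \sum_{a\in A}\gamma(x-a)=1\quad(x\in G),\qquad \gamma(a-a')=0\quad(a\ne a'\in A).
\end{equation}
So $\gamma$ is a positive definite weak tiling in the sense of~\cite{LM,KMMS}. To construct certificates, we need the dilation lemma of Tijdeman~\cite{Tij}; see also~\cite{Bha,GT21}. We recall its short proof.

\begin{lemma}\label{lem:dilation}
Let $a_1,\dots,a_k\in G$ and $Z\subseteq G$ satisfy $\sum_i\one_Z(x-a_i)=1$ for all $x$. If $r\ge1$ is coprime to $k$, then $\sum_i\one_Z(x-ra_i)=1$ for all $x$.
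\end{lemma}
\begin{proof}
By induction we may take $r$ to be prime. Let $u=\sum_i\one_{\{a_i\}}$, $u_r=\sum_i\one_{\{ra_i\}}$ and $h=u_r*\one_Z$. Modulo $r$ we have $h\equiv u^{*r}*\one_Z=k^{r-1}\equiv1$, so $h\ge1$ everywhere. Since $u*h=u_r*1=k$, equality holds everywhere.
\end{proof}

A random subset of $G$ is \emph{stationary} if its law is invariant under translations.

\begin{prop}\label{prop:cert}
Let $A\subseteq G$ have size $k\ge2$.
\begin{enumerate}
\item If $A$ is a tile and $q=\prod_{p\mid k}p$, then $A$ has a $q$-certificate and a stationary random complement $Z$ such that $\gamma(v)=k\,\PP(\{0,v\}\subseteq Z)$ for all $v$.
\item If $G$ is finite, $A$ is spectral and $q=\prod_{p\mid|G|}p$, then $A$ has a $q$-certificate.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The complements of $A$ form a nonempty, compact, translation-invariant subset of $\{0,1\}^G$. As $G$ is amenable, there is a stationary random complement $Z_1$. It contains each point with probability $1/k$. The function $\gamma_1(v)=k\,\PP(\{0,v\}\subseteq Z_1)$ is positive definite and $\gamma_1(0)=1$. By Bochner's theorem, $\gamma_1(v)=\EE\chi(v)$ for some random character $\chi$.

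Let $r\ge1$ be coprime to $k$. Lemma~\ref{lem:dilation} gives
\[
 \EE\Bigl[\chi(x)\sum_{a\in A}\chi(a)^{-r}\Bigr]=\sum_{a\in A}\gamma_1(x-ra)=1\qquad(x\in G).
\]
A complex measure on the dual group is determined by its Fourier transform. Hence $\PP(\chi=1)=1/k$, and almost surely
\begin{equation}\label{eq:vanish}
 \chi\ne1\quad\Longrightarrow\quad\sum_{a\in A}\chi(x-a)^r=0\ \text{ for all $x$ and all $r$ coprime to $k$.}
\end{equation}

Put $H=\gen{\ker\chi}_q$. It is admissible, because the torsion subgroup of $G/H$ is a quotient of the finite cyclic group of roots of unity in $\chi(G)$. Let $L_j$ be the largest divisor of $j!$ coprime to $k$, and let $u$ be uniform among the integers in $[U]$ that are coprime to $k$. We claim that
\begin{equation}\label{eq:average}
 f_H(v)=\lim_{j\to\infty}\lim_{U\to\infty}\EE_u\,\chi(v)^{L_ju}.
\end{equation}
If $\chi(v)$ is not a root of unity, the inner limit is zero, as one sees by summing a geometric series in each residue class modulo $k$. Otherwise, for large $j$ the order of $\chi(v)^{L_j}$ equals the order $o$ of $v$ in $G/H$. Every prime factor of $o$ divides $k$, so $u$ equidistributes among the units modulo $o$, and the inner limit is $\mu(o)/\varphi(o)$.

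By~\eqref{eq:vanish} and~\eqref{eq:average}, $\sum_af_H(x-a)=0$ whenever $\chi\ne1$. As $f_G=1$, it follows that almost surely $H=G$ if and only if $\chi=1$. This is the second property of a certificate.

Finally, for $r$ coprime to $k$, Lemma~\ref{lem:dilation} shows that $Z_r=\{x:rx\in Z_1\}$ is a stationary random complement of $A$. It satisfies $k\,\PP(\{0,v\}\subseteq Z_r)=\gamma_1(rv)$. Take weak limit points of the laws of $Z_{L_ju}$, first as $U\to\infty$ and then as $j\to\infty$. By~\eqref{eq:average} and dominated convergence, the resulting random complement $Z$ has $k\,\PP(\{0,v\}\subseteq Z)=\gamma(v)$. In particular $\gamma\ge0$.

(ii) Choose $\beta,\beta'$ independently and uniformly from $k$ characters that are orthogonal on $A$. Put $\chi=\beta\overline{\beta'}$ and $H=\ker\chi$, which is admissible. Then $f_H=\EE_r\chi^r$, where $r$ is a uniform unit modulo $|G|$. So $\gamma(v)=\EE_r|\EE_\beta\beta(rv)|^2\ge0$. We have $H=G$ exactly when $\beta=\beta'$, which has probability $1/k$. Otherwise $\sum_a\chi(x-a)=0$, and the Galois conjugates $\sum_a\chi(x-a)^r$ vanish too.
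\end{proof}

\section{Containers for tiles}\label{sec:container}

The following conventions apply for the rest of the paper. We fix $d,K\ge1$, allow implicit constants to depend on them, and assume that $k$ is sufficiently large. We take a squarefree $q\le k^K$. Then $\omega=O(\log k/\log\log k)$, so $C^\omega=k^{o(1)}$ for every constant $C$. We let $\mathcal A$ be a family of $k$-element subsets of $G$, each with a fixed $q$-certificate, and write $\gamma$ for the function associated with the set under discussion. In the applications, $\mathcal A$ consists of all the tiles or all the spectral sets of size $k$, with the certificates from Proposition~\ref{prop:cert}. Put
\[
 \eps=k^{-1/(45d)}.
\]

\subsection{Certificates separate points}

Fix $A\in\mathcal A$ with certificate $H$. We first observe that a \emph{given} large subset of $A$ rarely lies in a single coset of $H$.

\begin{obs}\label{obs:coset}
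If $\emptyset\ne B\subseteq A$, then $\PP(B-B\subseteq H)\le1/|B|$.
\end{obs}
\begin{proof}
The sum $\sum_{b,b'\in B}f_H(b-b')$ is nonnegative, since $f_H$ is positive definite. It equals $|B|^2$ when $B-B\subseteq H$, and by~\eqref{eq:gamma} its mean is $|B|$.
\end{proof}

We need a similar statement in which $B$ may depend on $H$. To obtain it, we partition the relation $v\in H$ into rectangles, one prime at a time. Given a finite set $X\subseteq G$ and a set $Y$ of subgroups, the \emph{weight} of the rectangle $Q=X\times Y$ is $\|Q\|=|X|\,\PP(H\in Y)$. Put
\[
 \alpha=\frac1{d+2},\qquad C=\frac{2d}{1-2^{-\alpha}}.
\]

\begin{lemma}\label{lem:rectangles}
Let $p$ be a prime and let $Q=X\times Y$ be a rectangle. Then the set $\{(v,J)\in Q:v\in\gen J_p\}$ can be partitioned into finitely many rectangles $Q_i$ with
\[
 \sum_i\|Q_i\|^{1-\alpha}\le C\|Q\|^{1-\alpha}.
\]
\end{lemma}
\begin{proof}
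Order $X$ uniformly at random. For $l\ge0$, let $X_l$ consist of the first $2^l-1$ elements, or of all of $X$ if there are fewer. For $J\in Y$, put $R(J)=X\cap\gen J_p$ and
\[
 R_l(J)=X\cap\gen{R(J)\cap X_l}_p,\qquad R_{-1}(J)=\emptyset.
\]
The sets $R_l(J)$ increase with $l$, and they equal $R(J)$ once $X_l=X$. By Lemma~\ref{lem:basis}, $R_l(J)$ takes at most $2^{ld}$ values as $J$ varies. Since $R_l(J)\cap X_l=R(J)\cap X_l$, the value of $R_l(J)$ determines $R_{l-1}(J)$. Therefore the pairs $(v,J)$ with $v\in R_l(J)\setminus R_{l-1}(J)$ form a disjoint union of at most $2^{ld}$ rectangles. We call these the rectangles of \emph{level $l$}. Together, the levels give a partition of the required set.

For fixed $J$ and $l\ge0$, we claim that
\begin{equation}\label{eq:sampling}
 \EE|R(J)\setminus R_l(J)|\le d\,2^{-l}|X|.
\end{equation}
This is an instance of a standard sampling argument; compare~\cite{GW}. We may assume $2^l\le|X|$. Let $W$ be the set of the first $2^l$ elements, and let $w$ be the last of them. Given $W$, use Lemma~\ref{lem:basis} to choose $W'\subseteq R(J)\cap W$ with $|W'|\le d$ and $\gen{W'}_p=\gen{R(J)\cap W}_p$. If $w\in R(J)\setminus R_l(J)$, then $w$ must lie in $W'$, and this has probability at most $d\,2^{-l}$. On the other hand, given $X_l$, the point $w$ is uniform on $X\setminus X_l$, which contains $R(J)\setminus R_l(J)$. This proves~\eqref{eq:sampling}.

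It follows that the rectangles of level $l$ have expected total weight at most $2d\,2^{-l}\|Q\|$; for $l=0$ this is trivial. By the inequalities of H\"older and Jensen,
\[
 \EE\sum_i\|Q_i\|^{1-\alpha}\le\sum_{l\ge0}2^{ld\alpha}\bigl(2d\,2^{-l}\|Q\|\bigr)^{1-\alpha}\le2d\sum_{l\ge0}2^{-l\alpha}\|Q\|^{1-\alpha}.
\]
The right side is $C\|Q\|^{1-\alpha}$, so some ordering gives a suitable partition.
\end{proof}

\begin{prop}\label{prop:variance}
For every $x\in G$, we have $\EE\sum_{a\in A}f_H(x-a)^2\le\eps^7k$.
\end{prop}
\begin{proof}
Fix $a\in A$, and let $Y$ be the set of admissible subgroups. Each $J\in Y$ satisfies $J=\bigcap_{p\mid q}\gen J_p$. Apply Lemma~\ref{lem:rectangles} to $(A-a)\times Y$ with the first prime factor of $q$, then to each resulting rectangle with the second prime factor, and so on. This partitions $\{(v,J)\in(A-a)\times Y:v\in J\}$ into rectangles $Q_i$ with $\sum_i\|Q_i\|^{1-\alpha}\le C^\omega k^{1-\alpha}$. By Observation~\ref{obs:coset}, each $Q_i$ has weight at most $1$. Hence
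\[
 \EE|H\cap(A-a)|=\sum_i\|Q_i\|\le C^\omega k^{1-\alpha}.
\]
Let $m(H)$ be the largest number of points of $A$ in one coset of $H$. Since $m(H)^2\le\sum_{a\in A}|H\cap(A-a)|$, we obtain $\EE m(H)\le C^{\omega/2}k^{1-\alpha/2}$. The group $G/H$ has at most $\varphi(o)$ elements of each finite order $o$, so
\[
 \sum_{a\in A}f_H(x-a)^2\le m(H)\sum_{o\mid q}\frac1{\varphi(o)}\le2^\omega m(H).
\]
The mean is thus at most $k^{1-\alpha/2+o(1)}$. This suffices, as $\alpha/2\ge1/(6d)>7/(45d)$.
\end{proof}

\subsection{Constructing the graphs}

For a finite set $D\subseteq G$ and a symmetric set $S\subseteq G$, the \emph{truncated Cayley graph} $\Cay(D,S)$ of~\cite{GLT} has vertex set $D$, and joins two distinct vertices when their difference lies in $S$. We will use Bernstein's inequality for vectors.

\begin{theorem}[Pinelis~\cite{Pin}]\label{thm:bernstein}
Let $\xi_1,\dots,\xi_t$ be independent random vectors of mean zero in a Euclidean space, with $\|\xi_i\|\le R$ and $\EE\|\xi_i\|^2\le\sigma^2$. For every $u>0$,
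\[
 \PP\Bigl(\Bigl\|\frac1t\sum_i\xi_i\Bigr\|\ge u\Bigr)\le2\exp\Bigl(-\frac{tu^2}{2\sigma^2+Ru}\Bigr).
\]
\end{theorem}

\begin{theorem}[Containers]\label{thm:container}
Let $M\subseteq G$ have size $N\ge k$. There is a family of $\exp(O(\eps k\log^3N))$ pairs $(D,S)$, with $D\subseteq M$ and $0\in S=-S$, with the following property. For every $A\in\mathcal A$ contained in $M$, there is a pair in the family such that $A$ is a maximal independent set in $\Cay(D,S)$ and
\begin{equation}\label{eq:dominate}
 \sum_{a\in A:\ x-a\in S}\gamma(x-a)\ge1-\eps\qquad\text{for all }x\in D.
\end{equation}
\end{theorem}
\begin{proof}
Put $\eta=\eps^3$ and $t=\lceil200\eps k\log N\rceil$. Given admissible subgroups $H_1,\dots,H_t$ and points $a_1,\dots,a_t\in M$, define
\[
 g=\frac1k+\Bigl(1-\frac1k\Bigr)\frac1t\sum_{i=1}^tf_{H_i},\qquad g_0=g\cdot\one_{\{g<\eta\}},
\]
and
\[
 S=\{v\in M-M:g(v)\ge\eta\},\qquad D=\Bigl\{x\in M:\frac kt\sum_{i=1}^tg_0(x-a_i)\le\frac\eps3\Bigr\}.
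\]
Since $g$ is even and $g(0)=1$, we have $0\in S=-S$. Our family consists of all the pairs $(D,S)$ that arise in this way.

We first count them. The restriction of $f_{H_i}$ to $M-M$ is determined by the intersection of $H_i$ with
\[
 W=\{ov:o\mid q,\ v\in M-M\}.
\]
We have $|W|\le2^\omega N^2\le N^3$. By Lemma~\ref{lem:basis}, there are at most $N^{(3d\omega+1)t}=\exp(O(\eps k\log^3N))$ pairs.

Now fix $A\in\mathcal A$ with $A\subseteq M$. Sample $H_1,\dots,H_t$ independently from its certificate, conditioned on $H\ne G$. Then $\EE g=\gamma$, and every outcome satisfies
\begin{equation}\label{eq:exact}
 \sum_{a\in A}g(x-a)=1\qquad(x\in G).
\end{equation}
For fixed $x\in M$, the vectors $\bigl((1-1/k)f_{H_i}(x-a)\bigr)_{a\in A}$ have norm at most $\sqrt k$. Their mean square norm is at most $\eps^7k$, by Proposition~\ref{prop:variance}. Centre them and apply Theorem~\ref{thm:bernstein} with $R=2\sqrt k$, $\sigma^2=\eps^7k$ and $u=\eta/2$. Since $Ru\le\sigma^2$, the inequality
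\begin{equation}\label{eq:ell2}
 \sum_{a\in A}\bigl(g(x-a)-\gamma(x-a)\bigr)^2\le(\eta/2)^2
\end{equation}
fails with probability at most $2\exp(-t/(12\eps k))\le2N^{-2}$. We can therefore fix $H_1,\dots,H_t$ so that~\eqref{eq:ell2} holds for all $x\in M$.

Given $x\in M$, call $a\in A$ \emph{heavy} if $x-a\in S$, and \emph{light} otherwise. A heavy $a$ has $\gamma(x-a)\ge\eta/2$, so by~\eqref{eq:gamma} there are at most $2/\eta$ heavy points. Write $\ell(x)=\sum_{a\in A}g_0(x-a)$. By~\eqref{eq:exact}, the heavy points contribute $1-\ell(x)$ to $\sum_ag(x-a)$. Thus~\eqref{eq:ell2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:heavy}
 \sum_{a\text{ heavy}}\gamma(x-a)\ge1-\ell(x)-\sqrt\eta.
\end{equation}
A light $a$ has $|g(x-a)|\le\eta$ and $0\le\gamma(x-a)\le3\eta/2$. Using~\eqref{eq:gamma} and~\eqref{eq:ell2} once more, we get
\[
 \sum_{a\in A}g_0(x-a)^2\le2\sum_{a\text{ light}}\gamma(x-a)^2+2(\eta/2)^2\le4\eta.
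\]

Next, sample $a_1,\dots,a_t$ independently and uniformly from $A$. The variables $kg_0(x-a_i)$ have mean $\ell(x)$, absolute value at most $k\eta$, and second moment at most $4k\eta$. By Theorem~\ref{thm:bernstein}, the inequality
\begin{equation}\label{eq:estimate}
 \Bigl|\frac kt\sum_{i=1}^tg_0(x-a_i)-\ell(x)\Bigr|\le\frac\eps3
\end{equation}
fails with probability at most $2\exp(-t/(81\eps k))\le2N^{-2}$. Fix $a_1,\dots,a_t$ so that it holds for all $x\in M$.

We check that the resulting pair $(D,S)$ works. If $x\in A$, then by~\eqref{eq:gamma} and~\eqref{eq:ell2} the only heavy point is $x$ itself. So $\ell(x)=1-g(0)=0$, and $x\in D$ by~\eqref{eq:estimate}. This shows that $A$ is an independent set in $\Cay(D,S)$. If $x\in D$, then $\ell(x)\le2\eps/3$ by~\eqref{eq:estimate}, and~\eqref{eq:heavy} gives~\eqref{eq:dominate}. In particular, $x$ belongs to $A$ or has a neighbour in $A$, so $A$ is maximal.
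\end{proof}

\section{Upper bound in arbitrary sets}\label{sec:upper}

When $N\le k^3$, the number of containers is $\exp(O(k^{1-c}))$. It then remains to count maximal independent sets of a given size. We include a proof of the relevant bound, following Wood's proof~\cite{Woo} of the Moon--Moser theorem.

\begin{lemma}[Nielsen~\cite{Nie}]\label{lem:nielsen}
For all $N,k\ge0$, a graph on at most $N$ vertices has at most $F(N,k)$ maximal independent sets of size $k$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Take a smallest closed neighbourhood, of size $m$, say. Every maximal independent set contains one of its $m$ vertices, say $u$. The rest of the set is a maximal independent set in the graph obtained by deleting $u$ and its neighbours. So the count is at most $mF(N-m,k-1)\le F(N,k)$.
\end{proof}

We record two estimates for $F$. Since $m\le3^{m/3}$ for every integer $m\ge0$, we have $F(N,k)\le3^{N/3}$. Also, for $N\ge k$ the quantity $\frac1k\log F(N,k)$ is the linear interpolation of $\log$ between consecutive integers, evaluated at $N/k$. Hence
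\begin{equation}\label{eq:F}
 F(N,k)\ge(N/k)^k\exp\bigl(-k/(8\lfloor N/k\rfloor^2)\bigr).
\end{equation}

\subsection{Near-periods and weighted counts}

For larger $N$, and for the structural results, we need a weighted bound that also detects when the count is far from extremal.

\begin{defn}
For $A\in\mathcal A$, the \emph{group of near-periods} is
\[
 \Lambda_A=\bigl\langle\{v\in G:\gamma(v)\ge1-\eps\}\bigr\rangle_q .
\]
We put $\delta=4d\omega\eps$, which tends to zero as $k\to\infty$.
\end{defn}

\begin{lemma}\label{lem:near}
We have $\gamma\ge1-\delta$ on $\Lambda_A$. In particular, the points of $A$ lie in distinct cosets of $\Lambda_A$.
\end{lemma}
\begin{proof}
Since $f_H\le1/2$ outside $H$, any $v$ with $\gamma(v)\ge1-\eps$ has $\PP(v\notin H)\le2\eps$. By Lemma~\ref{lem:basis}, $\Lambda_A=\gen{X}_q$ for a set $X$ of at most $d\omega$ such elements. As $H$ is $q$-closed, $\PP(\Lambda_A\not\subseteq H)\le2d\omega\eps$. The first assertion follows because $f_H\ge-1$, and the second follows from~\eqref{eq:gamma}.
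\end{proof}

For a probability measure $w$ and a finite set $A$, write $w^A=\prod_{a\in A}w(a)$. The next lemma uses a random ordering, as in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

\begin{lemma}\label{lem:greedy}
Let $\Gamma$ be a finite graph whose vertices have positive weights $w(x)$ with sum at most $1$. For a maximal independent set $A$, let $U(A)$ be the set of vertices whose closed neighbourhood contains exactly one point of $A$. For $\theta\in[0,1]$,
\[
 \sum_{A:\ |A|=k,\ w(U(A))\le\theta}w^A\le k^{-k}\prod_{i=0}^{k-1}\Bigl(1-(1-\theta)\frac ik\Bigr).
\]
\end{lemma}
\begin{proof}
Call a vertex \emph{available} if it is neither a chosen vertex nor adjacent to one. Repeatedly choose an available vertex with probability proportional to its weight, until none is left. Fix a set $A$ appearing in the sum. For a uniformly random ordering of $A$, let $y_i$ be the total weight available after its first $i$ points have been chosen. The process outputs $A$ with probability
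\[
 k!\,w^A\,\EE\prod_{i=0}^{k-1}y_i^{-1}\ge k!\,w^A\prod_{i=0}^{k-1}(\EE y_i)^{-1},
\]
by Jensen's inequality. A vertex with $m$ points of $A$ in its closed neighbourhood is available after $i$ steps with probability at most $(1-i/k)^m$. Therefore
\[
 \EE y_i\le\theta\Bigl(1-\frac ik\Bigr)+(1-\theta)\Bigl(1-\frac ik\Bigr)^2=\Bigl(1-\frac ik\Bigr)\Bigl(1-(1-\theta)\frac ik\Bigr).
\]
Now use $\prod_{i<k}(1-i/k)=k!/k^k$ and the fact that the output probabilities sum to at most $1$.
\end{proof}

Define
\[
 \rho(\theta)=\exp\int_0^1\log\bigl(1-(1-\theta)x\bigr)\,dx\qquad(0\le\theta\le1).
\]
This function is continuous and increasing, and it equals $e^{-1}\theta^{-\theta/(1-\theta)}$ on $(0,1)$. We will use
\begin{equation}\label{eq:rho}
 \rho(0)=\frac1e,\qquad\rho(1/3)=\frac{\sqrt3}e<0.64,\qquad\rho(1/2)=\frac2e,\qquad\rho(\theta)\le e^{-(1-\theta)/2}.
\end{equation}

\begin{prop}\label{prop:weighted}
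For every probability measure $\pi$ on $G$ and every $\theta\in[0,1]$,
\[
 \sum_{A\in\mathcal A:\ \pi(A+\Lambda_A)\le\theta}\pi^A\le k^{-k}\rho(\theta)^k\exp\bigl(O(k^{1-c})\bigr).
\]
\end{prop}
\begin{proof}
Let $w$ be the empirical measure of $N=k^3$ independent samples $x_1,\dots,x_N$ from $\pi$, and put $\theta'=\min\{1,\theta+1/k\}$. Apply Theorem~\ref{thm:container} to the support of $w$; if the support has fewer than $k$ points, the next display is trivial. In the graph that the theorem assigns to $A$, we have $U(A)\subseteq A+\Lambda_A$ by~\eqref{eq:dominate}. So Lemma~\ref{lem:greedy} gives, for every outcome,
\begin{equation}\label{eq:empirical}
 \sum_{A\in\mathcal A:\ w(A+\Lambda_A)\le\theta'}w^A\le\exp\bigl(O(k^{1-c})\bigr)\,k^{-k}\prod_{i=0}^{k-1}\Bigl(1-(1-\theta')\frac ik\Bigr).
\end{equation}
Replacing $\theta'$ by $\theta$ in the product costs a factor of at most $\prod_{i<k}(1+1/(k-i))=k+1$. Comparing a sum with an integral then shows that the product is at most $k^{O(1)}\rho(\theta)^k$.

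Fix $A\in\mathcal A$ with $\pi(A+\Lambda_A)\le\theta$. The quantity $N^kw^A$ counts the injections $\iota\colon A\to[N]$ with $x_{\iota(a)}=a$ for all $a$. There are at least $N^k/2$ injections, and each has this property with probability $\pi^A$. Conditional on this, the other $N-k$ samples are still independent with law $\pi$. By Chebyshev's inequality, at most $\theta N+k^2-k$ of them lie in $A+\Lambda_A$ with probability at least $1/2$, and then $w(A+\Lambda_A)\le\theta'$. So $A$ contributes at least $\pi^A/4$ to the expectation of the left side of~\eqref{eq:empirical}.
\end{proof}

Taking $\pi$ to be uniform on an $N$-point set $M$, we obtain
\begin{equation}\label{eq:uniform}
 \#\{A\in\mathcal A:A\subseteq M,\ \pi(A+\Lambda_A)\le\theta\}\le(N/k)^k\rho(\theta)^k\exp\bigl(O(k^{1-c})\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
For bounded $k$ there is nothing to prove. Otherwise, the probability is $k!\sum_A\pi^A$, summed over the tiles of size $k$. Apply Proposition~\ref{prop:weighted} with $\theta=1$.
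\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $k$, we have $T_k(M)\le\binom Nk=O(F(N,k))$ by~\eqref{eq:F}. Suppose that $k$ is large. If $N\le k^3$, the bound on $T_k(M)$ follows from Theorem~\ref{thm:container} and Lemma~\ref{lem:nielsen}. If $N>k^3$, it follows from~\eqref{eq:uniform} with $\theta=1$, since~\eqref{eq:F} gives $(N/k)^k=O(F(N,k))$. To bound $T(M)$, sum over $k$ and use $F(N,k)\le3^{N/3}$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
There is an absolute constant $c_0>0$ such that $m\le3^{m/3}e^{-c_0m}$ for all positive integers $m\ne3$. So for positive integers $m_i$ with sum $N$,
\begin{equation}\label{eq:threes}
 \prod_im_i\ge3^{N/3-o(N)}\quad\Longrightarrow\quad\sum_{i:\ m_i\ne3}m_i=o(N).
\end{equation}
Choose $k$ with $T_k(M)\ge3^{N/3-o(N)}$. By Theorem~\ref{thm:main}, $F(N,k)\ge3^{N/3-o(N)}$. Then~\eqref{eq:threes} gives $k=N/3+o(N)$, so $(N/k)^k=3^{N/3+o(N)}$.

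For fixed $\beta>0$, it follows from~\eqref{eq:rho} and~\eqref{eq:uniform} that at most $3^{N/3+o(N)}e^{-\beta k/2}$ tiles of size $k$ in $M$ have $|M\setminus(A+\Lambda_A)|\ge\beta N$. Letting $\beta\to0$ slowly, we find $3^{N/3-o(N)}$ tiles with $|M\setminus(A+\Lambda_A)|=o(N)$. By Lemma~\ref{lem:basis}, there are at most $N^{2d\omega}=e^{o(N)}$ possibilities for $\Lambda_A\cap(M-M)$. So for $3^{N/3-o(N)}$ of these tiles, the cosets of $\Lambda_A$ induce the same partition of $M$. Let $m_i$ be the sizes of its parts.

By Lemma~\ref{lem:near}, each such tile is specified by the set $M\setminus(A+\Lambda_A)$, for which there are $e^{o(N)}$ choices, and one point from each part outside that set. Hence $\prod_im_i\ge3^{N/3-o(N)}$, and~\eqref{eq:threes} completes the proof.
\end{proof}

\section{Typical structure}\label{sec:typical}

Inequality~\eqref{eq:uniform} says that for most tiles, $A+\Lambda_A$ covers most of $M$. In a large box or a finite group, this forces $\Lambda_A$ to have small index. We begin by showing that near-periods can then be made exact.

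\begin{lemma}\label{lem:round}
Let $A$ be a tile of size $k$, and suppose that $\Lambda=\Lambda_A$ has index $jk$, where $j<1/(2\delta)$ is a real number. Then $j$ is an integer, and some union of $j$ cosets of $\Lambda$ is a complement of $A$.
\end{lemma}
\begin{proof}
Let $Z$ be the random complement from Proposition~\ref{prop:cert}. Let $z(x)$ be the conditional probability that $x\in Z$, given the $\sigma$-algebra of events invariant under translation by $\Lambda$. Almost surely, $z$ is a function from $G/\Lambda$ to $[0,1]$ with $\sum_{a\in A}z(x-a)=1$ for all $x$.

By the mean ergodic theorem, $z(x)$ is an $L^2$ limit of averages of the variables $\one_Z(x+\lambda)$ with $\lambda\in\Lambda$. By Lemma~\ref{lem:near}, any two of these variables have inner product at least $(1-\delta)/k$. So $\EE z(x)^2\ge(1-\delta)/k$, while $\EE z(x)=1/k$. It follows that some outcome satisfies
\[
 \sum_{x\in G/\Lambda}z(x)(1-z(x))\le j\delta.
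\]
Round this $z$ to a nearest function $z'\colon G/\Lambda\to\{0,1\}$. Then $\sum_x|z(x)-z'(x)|\le2j\delta<1$. The points of $A$ are distinct modulo $\Lambda$, so the integer $\sum_az'(x-a)$ differs from $1$ by less than $1$, for every $x$. Thus $z'$ is the indicator of a complement of $A$. Counting elements of $G/\Lambda$ shows that it consists of $j$ cosets.
\end{proof}

In particular, a non-lattice tile has $[G:\Lambda_A]\ge2k$.

\subsection{Boxes and finite groups}

\begin{lemma}\label{lem:box}
Let $\pi$ be uniform on $[n]^d$, let $A\subseteq\ZZ^d$ have size $k$, and let $\Lambda\le\ZZ^d$ have index $I\le\infty$. Then $\pi(A+\Lambda)\le k/I+2^dk/n$. If $n\ge2k$ and $I\ge2k$, then also $\pi(A+\Lambda)\le1-2^{-d-1}$.
\end{lemma}
\begin{proof}
Let $m_i\le\infty$ be the order of $e_i$ modulo $\Lambda+\gen{e_1,\dots,e_{i-1}}$, so that $I=\prod_im_i$. Within a coset of $\Lambda$, the coordinates $x_{i+1},\dots,x_d$ determine $x_i$ modulo $m_i$ (and determine it exactly if $m_i=\infty$). So each coset has measure at most $\prod_i(1/m_i+1/n)\le1/I+2^d/n$. This gives the first bound.

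For the second, if some $m_i\ge n$, then each coset has measure at most $1/n$, and $\pi(A+\Lambda)\le1/2$. Otherwise the box contains $\prod_i\lfloor n/m_i\rfloor\ge2^{-d}n^d/I$ disjoint translates of $\prod_i[m_i]$. Each translate meets every coset of $\Lambda$ once, so it has at least $I-k\ge I/2$ points outside $A+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}(i)]
Put $N=n^d$. By Lemmas~\ref{lem:round} and~\ref{lem:box}, together with~\eqref{eq:rho} and~\eqref{eq:uniform}, there are at most $(N/k)^k\exp(-2^{-d-2}k+o(k))$ non-lattice tiles of size $k$. Since $\lfloor N/k\rfloor\ge2^d$, it follows from~\eqref{eq:box-lower} and~\eqref{eq:F} that there are at least $(N/k)^k\exp(-2^{-d-4}k)$ lattice tiles.
\end{proof}

To compare different lattices, we use the following fact.

\begin{obs}\label{obs:overlap}
Let $L$ and $\Lambda$ be subgroups of a finite abelian group, where $L$ has index $k$ and $\Lambda\not\subseteq L$. Choose independent uniform points from $k$ prescribed cosets of $\Lambda$. The probability that they lie in distinct cosets of $L$ is at most $2^{-k/2}$.
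\end{obs}
\begin{proof}
Put $s=[\Lambda+L:L]\ge2$. Each point is uniformly distributed over the $s$ cosets of $L$ inside a prescribed coset of $\Lambda+L$. So the probability is either $0$ or $(s!/s^s)^{k/s}$. Finally, $(s!/s^s)^{1/s}$ equals $2^{-1/2}$ for $s=2$, and is at most $(s+1)/(2s)\le2/3$ for $s\ge3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:box}(ii) and~\ref{thm:finite}]
We may assume that $k$ is large. Let $M=[n]^d\subseteq G=\ZZ^d$ with $n\ge k^2$, or let $M=G$ be finite with $k$ dividing $|G|$. Let $\pi$ be uniform on $M$, and put $N=|M|$ and $N_k=(N/k)^k$. In both cases,
\begin{equation}\label{eq:index}
 \pi(A+\Lambda)\le k/[G:\Lambda]+O(1/k)
\end{equation}
for every subgroup $\Lambda$ and every set $A$ of size $k$, by Lemma~\ref{lem:box}.

Let $\bar G=G/2kG$, a group of order at most $(2k)^d$. Each subgroup of index $k$ or $2k$ contains $2kG$, so there are $k^{O(1)}$ such subgroups. Each coset of $2kG$ contains $(1+O(1/k))N/|\bar G|$ points of $M$. Consequently,
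\begin{equation}\label{eq:lift}
 \text{each $k$-subset of $\bar G$ is the image of $\Theta\bigl((N/|\bar G|)^k\bigr)$ $k$-subsets of $M$.}
\end{equation}

We first count lattice tiles. Let $L$ have index $k$. Its cosets meet $M$ in $(1+\beta_i)N/k$ points, where $\beta_i=O(1/k)$ and $\sum_i\beta_i=0$. So $M$ contains $N_k\prod_i(1+\beta_i)=(1+O(1/k))N_k$ sets with complement $L$. When $M=G$, the number is exactly $N_k$. By Observation~\ref{obs:overlap} and~\eqref{eq:lift}, two distinct subgroups of index $k$ have $O(2^{-k/2}N_k)$ such sets in common. The number of lattice tiles is therefore $(1+O(1/k))s_k(G)N_k$ in the box, and $(1+O(k^{O(1)}2^{-k/2}))s_k(G)N_k$ in the finite group.

Next we count non-lattice tiles. By~\eqref{eq:index}, \eqref{eq:uniform} and~\eqref{eq:rho}, at most $0.64^kN_k$ tiles have $[G:\Lambda_A]\ge3k$. By Lemma~\ref{lem:round}, every other non-lattice tile has a complement $\Lambda\cup(v+\Lambda)$, where $[G:\Lambda]=2k$ and $2v\notin\Lambda$. There are $k^{O(1)}$ such complements.

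Let $\mathcal F(\Lambda,v)$ be the family of subsets of $M$ with this complement. A set belongs to it precisely when it maps injectively to $G/\Lambda$, and its image consists of every second element of each cycle $x,x+v,x+2v,\dots$ in $G/\Lambda$. For the family to be nonempty, $v$ must have even order $2s$ modulo $\Lambda$, with $s\ge2$. There are then $k/s$ cycles, with two choices on each, so
\begin{equation}\label{eq:two-cosets}
 |\mathcal F(\Lambda,v)|=\Theta\bigl(2^{k/s}(N/2k)^k\bigr)=\Theta\bigl(2^{-k+k/s}N_k\bigr).
\end{equation}
Since $2^{-2/3}<0.64$, we conclude that
\begin{equation}\label{eq:order-four}
 \text{all but $O(0.64^kN_k)$ non-lattice tiles lie in some $\mathcal F(\Lambda,v)$ with $s=2$.}
\end{equation}
In total there are at most $k^{O(1)}2^{-k/2}N_k$ non-lattice tiles. As $s_k(G)\ge1$, this proves both asymptotic formulas and the bounds on the proportion of non-lattice tiles.

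Finally, if $A$ has no periodic complement, then $[G:\Lambda_A]\ge k/(2\delta)$ by Lemma~\ref{lem:round}. So $\pi(A+\Lambda_A)=o(1)$ by~\eqref{eq:index}. Since $\rho(0)=1/e$, inequality~\eqref{eq:uniform} bounds the number of such tiles by $e^{-k+o(k)}N_k$.
\end{proof}

\subsection{Spectral sets}

For a spectral set there is no random complement to round, so we work with $\gamma$ directly.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $\mathcal A$ be the family of spectral sets of size $k$, with the certificates from Proposition~\ref{prop:cert}(ii). Here $q\le|G|\le k^K$, as required. Suppose that $A\in\mathcal A$ is not a lattice tile, and put $\Lambda=\Lambda_A$. The points of $A$ are distinct modulo $\Lambda$, so there is some $x\notin A+\Lambda$. The elements $x+\lambda-a$, for $\lambda\in\Lambda$ and $a\in A$, are distinct and lie outside $\Lambda$. By~\eqref{eq:gamma} and Lemma~\ref{lem:near},
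\[
 \frac{|G|}k=\sum_{v\in G}\gamma(v)\ge\sum_{\lambda\in\Lambda}\gamma(\lambda)+\sum_{\lambda\in\Lambda}\sum_{a\in A}\gamma(x+\lambda-a)\ge(2-\delta)|\Lambda|.
\]
Thus $|A+\Lambda|\le|G|/(2-\delta)$. Apply~\eqref{eq:uniform} with $M=G$ and $\theta=1/(2-\delta)$, and recall that $\rho(1/2)=2/e$.
\end{proof}

\section{Lower bound for non-lattice tiles}\label{sec:lower}

We show that one of the families $\mathcal F(\Lambda,v)$ consists almost entirely of non-lattice tiles.

\begin{proof}[Proof of Theorem~\ref{thm:box}(iii)]
Keep the notation from the proof of part (ii), and take
\[
 \Lambda=\{x\in\ZZ^d:2k\mid x_1\},\qquad v=(k/2)e_1.
\]
Then $v$ has order four modulo $\Lambda$. By~\eqref{eq:two-cosets}, the family $\mathcal F=\mathcal F(\Lambda,v)$ has size $\Theta(2^{-k/2}N_k)$.

Let $L$ be a lattice of index $k$. If $\Lambda\subseteq L$, then $L=\Lambda\cup(2v+\Lambda)$, because $\ZZ^d/\Lambda$ is cyclic. Each member of $\mathcal F$ has two points whose difference lies in $2v+\Lambda$, so none has complement $L$. If $\Lambda\not\subseteq L$, condition on the image of the tile in $\ZZ^d/\Lambda$. Observation~\ref{obs:overlap} and~\eqref{eq:lift} show that only a proportion $O(2^{-k/2})$ of $\mathcal F$ has complement $L$.

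There are $k^{O(1)}$ choices of $L$, so $[n]^d$ contains $\Omega(2^{-k/2}N_k)$ non-lattice tiles of size $k$. Dividing by $T_k([n]^d)\le k^{O(1)}N_k$ gives the first assertion. The second follows from~\eqref{eq:order-four}, since $0.64<2^{-1/2}$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} determines the exponential order of the largest possible number of tiles in a set of $N$ points. For boxes, the bound of~\cite{GLT} on the total number has a smaller error, and we do not know whether that precision is possible in general. Benjamini, Kozma and Tzalik also asked whether intervals are exactly extremal in $\ZZ$. Our argument shows this only up to a factor $\exp(O(N^{1-c}))$.

\begin{question}
Is $T(M)=O_d(N^{C_d}3^{N/3})$ for some constant $C_d$ and every $N$-point set $M\subseteq\ZZ^d$?
\end{question}

Theorem~\ref{thm:main} and~\eqref{eq:box-lower} give $T_k([n]^d)=F(n^d,k)e^{o(k)}$ at every density. Our description of the typical tile in a box, however, requires $k\le n/2$. For larger $k$, the box can fill a small part of $\ZZ^d/\Lambda_A$ evenly, so $\Lambda_A$ need not have small index.

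\begin{question}
Fix $d\ge2$, and let $k\to\infty$ with $k=o(n^d)$. Is almost every tile of size $k$ in $[n]^d$ a lattice tile?
\end{question}

Finally, our power saving deteriorates as the rank grows, whereas the simplex shows only that Theorem~\ref{thm:main} must fail when the rank is comparable to $N$.

\begin{question}
How quickly can $d$ grow with $N$ if every $N$-point subset of $\ZZ^d$ is to contain at most $3^{N/3+o(N)}$ tiles?
\end{question}

\end{document}
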